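\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\p}{{\mathbb P}}
\newcommand{\Res}{\operatorname{Res}}

\title{\LARGE\sc Homaloidal duals of scrolls and a symmetry of the resultant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short and elementary proof of the theorem of Ciliberto, Russo and
Simis that, for $r\geq 3$ and $d\geq 2r-3$, the dual of the scroll surface
$Y(r-2,d-r+2)\subset\p^r$ is an irreducible homaloidal hypersurface of degree
$d$. Its equation is a resultant, so it is unchanged when a multiple of one
argument is added to the other. This symmetry reduces the birationality of the
polar map to linear algebra.
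\end{abstract}

\section*{Introduction}

A hypersurface $V(f)\subset\p^r$ is \emph{homaloidal} if the partial
derivatives of $f$ define a birational map of $\p^r$. Dolgachev showed that a
reduced homaloidal plane curve has degree at most three (see \cite{Do}).
Ciliberto, Russo and Simis discovered that no such bound exists in higher
dimension, even for irreducible hypersurfaces. For $1\leq a<b$ they constructed
rational scroll surfaces $Y(a,b)\subset\p^{a+2}$, and proved that the dual
hypersurfaces, of degree $a+b$, are homaloidal (see \cite[Theorem 3.13]{CRS}).

Their proof views $Y(a,b)^*$ as a linear section of a hypersurface with
vanishing Hessian in a larger space. They identify the polar image of that
hypersurface with a variety of minimal degree. Starting from a theorem of Zak,
they show that the general fibre of its polar map is a single linear space
\cite[Theorem 3.12]{CRS}. Two transversality arguments and an internal
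projection then finish the proof.

We know of no other proof for the whole family. Huh later used Newton polytopes
to construct irreducible homaloidal hypersurfaces of every degree $d\geq 3$ in
$\p^r$, $r\geq3$ (see \cite{Hu}); this answers the existence question by a
different construction. Dimca and Sticlaru inverted by hand the polar maps of
some surfaces in $\p^3$ which are degenerations of $Y(1,d-1)$ (see \cite{DS}),
and Cox, Misra and Semnani checked an instance of $Y(2,3)^*$ by computer (see
\cite{CMS}).

The purpose of this note is to prove the theorem directly from the product
formula for the resultant of two binary forms. Neither the theory of vanishing
Hessians nor any study of singularities is needed, and no result of \cite{CRS}
is used.

Three ideas are borrowed. It is classical that the dual of a rational normal
scroll surface is defined by a resultant (see \cite{GKZ}, \cite{GRS}). The use
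of the logarithmic differential in place of the polar map comes from \cite{EKP}
and \cite{Do}. Finally, the closest earlier argument is the proof of
\cite[Theorem 3.18]{CRS}, which concerns another class of scrolls. There a fibre
of the polar map is confined first to a hyperplane of a pencil, then to a line,
and last to a point by estimating multiplicities of polars. We follow this plan.
What we add is that $Y(a,b)^*$ is invariant under a one--parameter unipotent
group. This makes the plan applicable to $Y(a,b)^*$, and it reduces the first
and the last step to one line each.

The first section recalls the construction of $Y(a,b)$ and finds the equation of
its dual. The second contains a criterion for a form to be homaloidal. The third
deduces the theorem (Theorem \ref{main}).

\section{The dual of a scroll with a line directrix}\label{scrolls}

\subsection{Generalities}

We work over an algebraically closed field $k$ of characteristic zero, and
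$\p(W)$ is the space of lines in the vector space $W$. The \emph{dual variety}
$Y^*\subset\p(W)$ of an irreducible variety $Y\subset\p(W^*)$ is the closure of
the set of hyperplanes tangent to $Y$ at some smooth point.

Let $S_n$ be the space of binary forms of degree $n$, written as polynomials of
degree at most $n$ in an affine coordinate $t$ on $\p^1$. The \emph{resultant}
$\Res(A,B)$ is a form of degree $a+b$ on $S_a\oplus S_b$. It vanishes exactly
when $A$ and $B$ have a common zero on $\p^1$, and
\begin{equation}\label{product}
\Res(A,B)=\gamma^b\,B(\tau_1)\cdots B(\tau_a)
\qquad\text{if}\quad A=\gamma\,(t-\tau_1)\cdots(t-\tau_a)
\end{equation}
(see, e.g., \cite[Chapter 12]{GKZ}).

\subsection{The scrolls $Y(a,b)$}\label{construction}

Fix $1\leq a<b$. We recall the construction in \cite{CRS}, keeping track of the
linear forms on each ambient space.

Take $S_a\oplus S_b$ as the space of linear forms on $\p^{a+b+1}$. For
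$t\in\p^1$, let $F_t$ be the line joining the points given by the functionals
$$e(t):(A,B)\mapsto A(t),\qquad c(t):(A,B)\mapsto B(t).$$
The lines $F_t$ are the rulings of the rational normal scroll $S(a,b)$, and the
points $e(t)$ describe a rational normal curve $E$ of degree $a$. We keep the
notation $e(t),c(t),F_t$ after projecting.

First project from a subspace of codimension two in $\langle E\rangle$ which
misses $E$ (it is empty if $a=1$). The image of $S(a,b)$ is a scroll
$X(a,b)\subset\p^{b+2}$, and $E$ maps onto a line $\Lambda$. The space of linear
forms on $\p^{b+2}$ is $\langle p,q\rangle\oplus S_b$, where $p,q\in S_a$ have
no common zero.

Next choose distinct points $t_1,\dots,t_{b-a}\in\p^1$, and let $g\in S_{b-a}$
be a non--zero form vanishing at them. Let $\Phi\subset\p^{b+2}$ be the span of
the lines $\Lambda,F_{t_1},\dots,F_{t_{b-a}}$, and let $\Psi$ be a subspace of
codimension two in $\Phi$ which misses these lines. Then $Y=Y(a,b)$ is the
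projection of $X(a,b)$ from $\Psi$. In \cite{CRS} all the choices are general;
we only use the conditions just stated, which general choices satisfy.

The linear forms vanishing on $\Phi$ make up the space
$$K=\{(0,gh)\;:\;h\in S_a\},$$
of dimension $a+1$. Let $W$ be the space of those vanishing on $\Psi$. It
contains $K$ with codimension two, and $Y\subset\p(W^*)=\p^{a+2}$. Since $\Psi$
misses $\Lambda$, the map $(A,B)\mapsto A$ sends $W$ onto $\langle p,q\rangle$,
so its kernel is $K$. Therefore
\begin{equation}\label{N}
N:W\to W,\qquad N(A,B)=(0,gA),
\end{equation}
is an endomorphism of rank two, with kernel $K$ and with $N^2=0$. For
$z\in W\setminus K$ we write $H_z$ for the hyperplane $K+kz$ of $W$.

Note that every ruling projects to a line. Indeed $\Psi$ misses the $F_{t_i}$ by
assumption. If $g(t)\neq0$, then $F_t\not\subset\Phi$, so $F_t$ meets $\Phi$
only at its point on $\Lambda$ and misses $\Psi$ too.

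\subsection{The equation of the dual}

\begin{Proposition}\label{equation}
Let $f$ be the restriction of the resultant to $W\subset S_a\oplus S_b$. Then:
\begin{enumerate}
\item[{\rm (i)}] For general $z\in W$, the restriction of $f$ to $H_z$ is a
non--zero constant times $\ell_0^b\,\ell_1\cdots\ell_a$, where the $\ell_i$ are
independent linear forms on $H_z$ whose common kernel is spanned by $Nz${\rm ;}
\item[{\rm (ii)}] $f$ is irreducible of degree $a+b$, and $Y^*=V(f)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
(i) Let $z=(A,B)$ be general. The pencil $\langle p,q\rangle$ has no base
points, so by Bertini's theorem $A=\gamma(t-\tau_1)\cdots(t-\tau_a)$, where
$\gamma\neq0$ and the $\tau_i\in k$ are distinct and are not zeros of $g$. The
vectors of $H_z$ are $(sA,\,sB+gh)$ with $s\in k$ and $h\in S_a$. By
\eqref{product},
$$f(sA,\,sB+gh)=\gamma^b\,s^b\prod_{i=1}^a
\bigl(sB(\tau_i)+g(\tau_i)h(\tau_i)\bigr).$$
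Set $\ell_0=s$ and let $\ell_1,\dots,\ell_a$ be the factors of the product.
These forms all vanish if and only if $s=0$ and $h$ vanishes at every $\tau_i$,
i.e. $h\in kA$. So their common kernel is spanned by $(0,gA)=Nz$. As
$\dim H_z=a+2$, they are independent.

(ii) The hyperplane $(A,B)$ contains $F_t$ if and only if $A(t)=B(t)=0$. Hence
$V(f)$ is the set of hyperplanes containing a ruling of $Y$. It is the image of
a $\p^a$--bundle over $\p^1$, so it is irreducible and $f$ is a power of an
irreducible form. The exponent is one, because the factor $\ell_1$ in (i) is
simple.

A hyperplane tangent at a smooth point contains any ruling through that point,
so $Y^*\subseteq V(f)$. For the converse, let $t$ be general and denote
derivatives in $t$ by primes. The functionals $e(t),e'(t),c(t),c'(t)$ are
independent on $W$. In fact the first two vanish on $K$ and are independent
because $p/q$ is not constant, while the last two are independent on $K$ because
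$g(t)\neq0$ and $a\geq1$. Thus $Y$ is a surface and, for general $u\in k$, its
tangent plane at $e(t)+uc(t)$ is spanned by $F_t$ and $e'(t)+uc'(t)$. A
hyperplane $(A,B)$ through $F_t$ contains this plane if $u=-A'(t)/B'(t)$. By the
same independence, this ratio is a non--constant function of the hyperplane
through $F_t$. So a general hyperplane through a general ruling is tangent to
$Y$, and $V(f)\subseteq Y^*$.
\end{proof}

\section{The polar map along a pencil of hyperplanes}\label{polar}

In this section $W$ is any finite dimensional vector space and $f$ is a
non--constant form on $W$. Its \emph{polar map} is
$\phi_f:\p(W)\dashrightarrow\p(W^*)$, $[z]\mapsto[df_z]$. Where $f(z)\neq0$, set
$$\lambda_z=\frac{df_z}{f(z)}\in W^*.$$
To prove that $f$ is homaloidal, it suffices to show that $z\mapsto\lambda_z$ is
injective on a dense open set $U\subset W$ stable under non--zero scalars.
Indeed $\lambda_{sz}=s^{-1}\lambda_z$, so $\phi_f$ is then injective on the
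image of $U$ in $\p(W)$. In characteristic zero, a generically injective
rational map between irreducible varieties of the same dimension is birational.

\begin{Proposition}\label{criterion}
Let $N$ be an endomorphism of $W$ of rank two with $N^2=0$. For
$z\notin\ker N$ set $H_z=\ker N+kz$. Assume that, for general $z$, the
restriction of $f$ to $H_z$ is a non--zero constant times
$\ell_0^{m_0}\cdots\ell_a^{m_a}$, where all $m_i>0$ and the $\ell_i$ are
independent linear forms on $H_z$ whose common kernel is spanned by $Nz$. Then
$f$ is homaloidal.
\end{Proposition}

\begin{proof}
Since the $\ell_i$ vanish on $Nz$, the identity
$$f(z+uNz)=f(z),\qquad u\in k,$$
holds for general $z$, hence for all $z$. Differentiating it in $u$ and in $z$
gives, wherever $f(z)\neq0$,
\begin{equation}\label{symmetry}
\lambda_z(Nz)=0,\qquad\qquad \lambda_{z+uNz}\circ(1+uN)=\lambda_z.
\end{equation}
Moreover, for general $z$ and any $w\in H_z$ with $f(w)\neq0$, the assumed
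factorization gives
\begin{equation}\label{monomial}
\lambda_w|_{H_z}=\sum_{i=0}^a\frac{m_i}{\ell_i(w)}\,\ell_i .
\end{equation}
As $w$ varies, the $\ell_i(w)$ take arbitrary non--zero values. The $\ell_i$ do
not all vanish on the two--dimensional space $N(W)\subset H_z$, so
$\lambda_w\circ N\neq0$ for some $w$.

Hence there is a dense open set $U\subset W\setminus\ker N$, stable under
non--zero scalars, such that every $z\in U$ satisfies the assumption,
$f(z)\neq0$ and $\lambda_z\circ N\neq0$. Let $z,w\in U$ with
$\lambda_z=\lambda_w=\lambda$. We show that $w=z$.

\begin{enumerate}
\item[(a)] The non--zero linear form $\lambda\circ N$ vanishes on $\ker N$ and,
by the first identity in \eqref{symmetry}, on $z$ and $w$. So its kernel is the
hyperplane $H_z$, and $w\in H_z$.
\item[(b)] Comparing \eqref{monomial} for $w$ and for $z$, we find
$\ell_i(w)=\ell_i(z)$ for all $i$. So $w=z+uNz$ for some $u\in k$.
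\item[(c)] The second identity in \eqref{symmetry} now reads
$\lambda+u\,\lambda\circ N=\lambda$. So $u=0$.\qedhere
\end{enumerate}
\end{proof}

\section{Homaloidal hypersurfaces of large degree}\label{homaloidal}

\begin{Theorem}[Ciliberto--Russo--Simis]\label{main}
Let $r\geq3$ and $d\geq2r-3$. Then the dual of $Y(r-2,d-r+2)\subset\p^r$ is an
irreducible homaloidal hypersurface of degree $d$.
\end{Theorem}

\begin{proof}
Set $a=r-2$ and $b=d-r+2$, so that $1\leq a<b$ and $a+b=d$. By Proposition
\ref{equation}, (ii), the dual is defined by an irreducible form $f$ of degree
$d$. By Proposition \ref{equation}, (i), this form and the endomorphism
\eqref{N} satisfy the assumption of Proposition \ref{criterion}.
\end{proof}

\begin{Remark}
Choose $P,Q\in S_b$ with $(p,P),(q,Q)\in W$. In the coordinates
$(x,y,h)\in k^2\oplus S_a$ on $W$, the homaloidal form is
$$f=\Res(xp+yq,\;xP+yQ+gh).$$
Conversely, any $p,q\in S_a$, $P,Q\in S_b$ and non--zero $g\in S_{b-a}$ may be
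used in this formula, provided that $p,q$ have no common zero and that $pQ-qP$
does not vanish at any zero of $g$. The last condition says that every $F_t$ is
a line, and the proof of Proposition \ref{equation} needs nothing more. In
particular $g$ may have multiple zeros, which gives the degenerate scrolls of
\cite[Remark 3.15]{CRS}.
\end{Remark}

\begin{Remark}
If one asks only for existence, as in \cite{Hu}, it is enough to add squares to
the equation of the surface $D''_d$ of \cite{DS}. For $r,d\geq3$ let
$$f=x_0^{d-1}x_3+x_0^{d-2}G+x_1^d,\qquad G=x_1x_2+x_4^2+\dots+x_r^2 .$$
This form is irreducible, since it is linear in $x_3$ with coefficient
$x_0^{d-1}$ and is not divisible by $x_0$. On the chart $x_0=1$ its partial
derivatives are
$$f_3=1,\quad f_2=x_1,\quad f_i=2x_i\ \ (i\geq4),\quad f_1=x_2+d\,x_1^{d-1},$$
and $f_0=(d-1)x_3+(d-2)G$. They determine in turn $x_1$, the $x_i$ with
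$i\geq4$, $x_2$ and $x_3$. So $f$ is homaloidal.
\end{Remark}

\end{document}
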